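\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathfrak{S}}
\def\eps{\varepsilon}
\def\bsigma{{\boldsymbol{\sigma}}}
\def\btheta{{\boldsymbol{\theta}}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}

\title{A finite $S$-adic characterization of minimal dendric shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal dendric shifts generalize Sturmian shifts, Arnoux--Rauzy shifts and codings of regular interval exchanges. Their known $S$-adic characterization needs an infinite set of return morphisms, which has been described only on alphabets of at most three letters.
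For every alphabet, we construct an explicit finite graph, labeled by products of commuting elementary morphisms, whose primitive infinite paths are in bijection with the minimal dendric shifts.
We also show that the dendric return morphisms are described by a regular language of elementary morphisms, which answers a question of Gheeraert and Leroy.
Some selection of representations is necessary: on three or more letters, the set of all elementary representations of minimal dendric shifts is not $\omega$-regular.
As an application, one can decide whether a sofic shift contains a minimal dendric shift over a given alphabet.
\end{abstract}

\noindent\textbf{Keywords:} dendric shifts, $S$-adic representations, return morphisms, Rauzy induction, regular languages.

\section{Introduction}

The extension graph of a factor $z$ of a shift space records the pairs of letters $(x,y)$ for which $xzy$ is again a factor. The shift is dendric when all these bipartite graphs are trees. This class was introduced by \citet{acyclic} under the name of tree sets. It contains Sturmian shifts, Arnoux--Rauzy shifts \citep{AR} and codings of regular interval exchanges. In a minimal dendric shift, the return words to any factor form a basis of the free group \citep{acyclic}, and this property characterizes dendricity among minimal shifts \citep{algebraic}.

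Each of the three classical families has an $S$-adic description by a finite graph with finitely many labels. For interval exchanges it is given by the Rauzy diagrams \citep{Rauzy}. The natural labels are the \emph{elementary morphisms}
\[
L_{ab}: a\mapsto ba \qquad\text{and}\qquad R_{ab}: a\mapsto ab \qquad (a\neq b),
\]
which fix the letters other than $a$. Every minimal dendric shift has an $S$-adic representation made of elementary morphisms and permutations \citep{decoding}, but not every such sequence produces a dendric shift.

On three letters, a finite description follows from the work of \citet{Leroy}; see the notes on dendric shifts in \citep{DP}. Another one, based on an explicit infinite set of return morphisms, is due to \citet{GLL}. For arbitrary alphabets, \citet{GL} proved the following. Given a family of dendric return morphisms, there are two graphs with finitely many vertices such that a sequence in this family represents a minimal dendric shift exactly when it is primitive and labels a path in both graphs. To reach all minimal dendric shifts the family has to be infinite, and it is left undetermined. They ask whether the dendric return morphisms over a fixed alphabet correspond to a regular language over the elementary morphisms. To our knowledge, neither an answer nor a finite characterization was known for four or more letters.

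In this paper we obtain both. Let $\cA$ be an alphabet with $d\geq2$ letters. For $b\in\cA$ and $\emptyset\neq U\subseteq\cA\setminus\{b\}$, we set
\[
L_{U,b}=\prod_{u\in U}L_{ub},\qquad R_{U,b}=\prod_{u\in U}R_{ub}.
\]
The factors in each product commute. Let $\cS$ be the finite set of these morphisms.

\begin{thm}\label{T:main}
There is an explicit finite graph $\cG_0$, with $d^{O(d)}$ vertices and with labels in $\cS$, that has the following property. A shift space over $\cA$ is minimal dendric if and only if it has a primitive representation $\bsigma\in\cS^\N$ labeling an infinite path of $\cG_0$ from an initial vertex. This path is unique, and all the shifts $X_\bsigma^{(n)}$ are minimal dendric.
\end{thm}

Subdividing the edges gives a finite graph labeled by elementary morphisms. A slightly larger graph answers the question of Gheeraert and Leroy.

\begin{thm}\label{T:regular}
One can compute a regular language $\mathcal{R}$ over the elementary morphisms of $\cA^*$ such that the dendric return morphisms $\cA^*\to\cA^*$ are exactly the products $e_1\cdots e_k\lambda$, where $(e_1,\dots,e_k)\in\mathcal{R}$ and $\lambda$ is a permutation of $\cA$.
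\end{thm}

Theorem~\ref{T:main} selects one representation of each shift, whereas the criterion of \citet{GL} applies to every representation by dendric return morphisms. One may hope for a finite graph that tests every elementary representation. No such graph exists.

\begin{thm}\label{T:nonregular}
If $d\geq3$, the set of primitive sequences $\bsigma$ of elementary morphisms such that $X_\bsigma$ is dendric is not $\omega$-regular.
\end{thm}

In particular, even the ternary results can only concern selected representations. For $d=2$, every primitive elementary sequence generates a Sturmian shift, so the bound on $d$ is sharp.

Our construction is modeled on Rauzy induction. In spirit it is close to the two-sided induction used by \citet{branching} to compute return words of interval exchanges, and to the splitting induction of \citet{CH}. From \citet{GLL,GL} we take the idea that dendricity of a morphic image is controlled by the connectedness of certain restrictions of the extension graphs. The new point is that, for well-chosen desubstitution steps, the restrictions to be remembered always form two nested families of sets of letters. These families can be updated from the extension graph of the empty word alone.

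Section~\ref{S:def} contains the definitions. In Section~\ref{S:moves}, we study one step of desubstitution. In Section~\ref{S:graph}, we build the graph and relate its paths to return words. Theorems~\ref{T:main} and~\ref{T:regular} are proved in Section~\ref{S:char}, together with their consequences, and Theorem~\ref{T:nonregular} is proved in Section~\ref{S:all}.

\section{Definitions}\label{S:def}

\subsection{Shift spaces and extension graphs}

A \emph{shift space}, or shift, is a non-empty closed shift-invariant set $X\subseteq\cA^\Z$. Its language $\cL(X)$ is the set of finite factors of its elements, and $X$ is \emph{over} $\cA$ if every letter is in $\cL(X)$. It is \emph{minimal} if it contains no smaller shift space. In that case each factor occurs with bounded gaps. The empty word is denoted $\eps$.

We identify a set $G\subseteq\cA\times\cA$ with a bipartite graph. The pair $(x,y)$ is an edge between a left vertex $x^L$ and a right vertex $y^R$, and the vertices are the endpoints of the edges. \emph{The empty graph is counted as a tree.} A tree is \emph{spanning} if it has all $2d$ vertices. For $C,D\subseteq\cA$ we write
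\[
G[C,D]=G\cap(C\times D),\qquad G[D]=G[\cA,D].
\]

The \emph{extension graph} of $z\in\cA^*$ in $X$ is $E_X(z)=\{(x,y)\mid xzy\in\cL(X)\}$. It is empty when $z\notin\cL(X)$. The shift $X$ is \emph{dendric} if every $E_X(z)$ is a tree. A dendric shift over $\cA$ has $(d-1)n+1$ factors of length $n$ \citep{acyclic}, so it is not a periodic orbit.

A graph is \emph{ordinary} if it has an edge that meets all its edges. Arnoux--Rauzy shifts are minimal, and the extension graphs of all their factors are ordinary. For each letter $c$, there is such a shift $Z$ over $\cA$ with $E_Z(\eps)=(\{c\}\times\cA)\cup(\cA\times\{c\})$.

\subsection{Morphisms and $S$-adic representations}

Unless stated otherwise, morphisms go from $\cA^*$ to $\cA^*$. They are non-erasing, and every letter occurs in some image. For $\bx\in\cA^\Z$, the \emph{cuts} of $\sigma(\bx)$ are the positions at which the blocks $\sigma(x_i)$ begin. The \emph{image} $\sigma\cdot X$ consists of all the shifts of the sequences $\sigma(\bx)$, $\bx\in X$. It is minimal when $X$ is.

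Given $\bsigma=(\sigma_n)_{n\ge0}$, we write $\sigma_{[m,n)}=\sigma_m\cdots\sigma_{n-1}$. The sequence is \emph{primitive} if for each $m$ there is $n>m$ such that every letter occurs in every $\sigma_{[m,n)}(a)$. The factors of the words $\sigma_{[m,n)}(a)$, $n>m$, $a\in\cA$, then form the language of a minimal shift $X_\bsigma^{(m)}$ over $\cA$, and $X_\bsigma^{(m)}=\sigma_m\cdot X_\bsigma^{(m+1)}$; see \citep[Section~7.1]{GL}. We call $\bsigma$ a \emph{representation} of $X_\bsigma=X_\bsigma^{(0)}$.

A set of infinite sequences is \emph{$\omega$-regular} if a B\"uchi automaton accepts it. The primitive sequences in $\cS^\N$ form such a set. Indeed, an automaton can record which letters occur in which images under the product read so far, and restart whenever all letters occur in all images. Primitivity means that it restarts infinitely often.

A \emph{return word} to a non-empty word $w\in\cL(X)$ is a word $r$ such that $rw\in\cL(X)$ has exactly two occurrences of $w$, as a prefix and as a suffix. An injective morphism $\sigma$ is a \emph{return morphism for $w$} if each $\sigma(a)w$ has exactly two occurrences of $w$, as a prefix and as a suffix. The occurrences of $w$ in any $\sigma(\bx)$ are then its cuts. Hence $\sigma(\cA)$ is the set of return words to $w$ in $\sigma\cdot X$, for every $X$ over $\cA$.

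Let $\cL(\sigma)$ be the set of factors of the words $\sigma(a)w$. The return morphism $\sigma$ is \emph{dendric} if $\{(x,y)\mid xzy\in\cL(\sigma)\}$ is a tree for every $z$ not containing $w$. This does not depend on the choice of $w$.

\begin{prop}[{\citealp[Section~3]{GL}}]\label{P:GL}
Let $\sigma$ be a return morphism. If $\sigma\cdot X$ is dendric for some shift $X$ over $\cA$, then $\sigma$ is dendric. If $\sigma$ is dendric and $Z$ is an Arnoux--Rauzy shift over $\cA$, then $\sigma\cdot Z$ is dendric.
\end{prop}

\section{Extension graphs and desubstitution}\label{S:moves}

\subsection{States and moves}

A \emph{hierarchy} is a family $\cH$ of non-empty subsets of $\cA$ that contains $\cA$ and the singletons, and in which any two members are nested or disjoint. It is \emph{trivial} if it has no other member. The \emph{children} of a member $D$ with at least two letters are the maximal members strictly contained in $D$. They partition $D$.

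\begin{defi}
A graph $G$ is \emph{adapted} to a pair of hierarchies $(\cH^L,\cH^R)$ if $G[C,S]$ is a tree for all $C\in\cH^L$ and $S\in\cH^R$. A \emph{state} is a triple $q=(\cH^L,E,\cH^R)$, where $E$ is a spanning tree adapted to $(\cH^L,\cH^R)$. A graph is \emph{$q$-adapted} if it is adapted to the hierarchies of $q$. A shift $X$ has \emph{type $q$} if $E_X(\eps)=E$ and every $E_X(z)$ is $q$-adapted.
\end{defi}

A shift of type $q$ is a dendric shift over $\cA$. Conversely, a dendric shift $X$ over $\cA$ has the type formed by $E_X(\eps)$ and two trivial hierarchies.

\begin{lem}\label{L:realize}
An ordinary graph is adapted to every pair of hierarchies. Every state is the type of some shift, not necessarily minimal.
\end{lem}
\begin{proof}
Suppose that the edge $(x,y)$ meets all the edges of $G$. Then $G[C,S]$ either contains $(x,y)$, or has all its edges at one vertex. In both cases it is a tree.

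For the second claim, let $F_1=\cA$ and $F_2=\{xy\mid(x,y)\in E\}$. Assume that $F_n$ is both the set of prefixes and the set of suffixes of length $n$ of the words of $F_{n+1}$. For each $z\in F_n$, choose letters $x_z,y_z$ with $x_zz,zy_z\in F_{n+1}$, and set
\[
F_{n+2}=\{xzy\mid z\in F_n,\ xz\in F_{n+1},\ zy\in F_{n+1},\ \text{and } x=x_z \text{ or } y=y_z\}.
\]
The assumption then holds for $n+1$. So the sets $F_n$ form, together with $\eps$, the language of a shift in which all non-empty factors have an ordinary extension graph.
\end{proof}

\begin{defi}\label{D:move}
Let $q=(\cH^L,E,\cH^R)$ be a state. Let $b$ be a letter such that $N=\{y\mid(b,y)\in E\}$ has at least two elements. Let $D$ be the smallest member of $\cH^R$ containing $N$, let $D_0$ be a child of $D$ that meets $N$, and let $U=N\setminus D_0$, which is non-empty. We say that $L_{U,b}$ is a \emph{move} of $q$ if $b\notin U$ and $u^R$ is a leaf of $E$ for every $u\in U$.

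The moves $R_{U,b}$ are defined by exchanging left and right. That is, one uses $N=\{x\mid(x,b)\in E\}$, the hierarchy $\cH^L$ and the vertices $u^L$.
\end{defi}

In the rest of this section we treat a move $\sigma=L_{U,b}$, with the notation of Definition~\ref{D:move}. Every definition and statement has a mirror version for $R_{U,b}$, which we use freely.

\begin{lem}\label{L:three}
The set $U$ is a union of children of $D$. Every $S\in\cH^R$ satisfies $S\subseteq U$, $S\cap U=\emptyset$, or $N\subseteq S$.
\end{lem}
\begin{proof}
Let $D_1\neq D_0$ be a child of $D$ that meets $N$. The letters of $D_1\cap N$ are in $U$ and thus label leaves. So $\{b\}\times(D_1\cap N)$ is a connected component of the tree $E[D_1]$, hence all of it. As $E$ is spanning, $D_1\subseteq U$. This proves the first claim. The second follows because $S$ contains $D$, is disjoint from $D$, or lies in a child of $D$.
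\end{proof}

For $b\in B\subseteq\cA$, the \emph{collapse of $B$ onto $b$} is the map $\kappa:\cA\to\cA$ that sends $B$ to $b$ and fixes the other letters. It acts on graphs by $\kappa(G)=\{(x,\kappa(y))\mid(x,y)\in G\}$. Let $\pi$ be the collapse of $U\cup\{b\}$ onto $b$, and let $\rho$ be the collapse of $\cA\setminus U$ onto $b$. Thus $\sigma(a)$ begins with $\pi(a)$ and ends with $a$.

\begin{defi}
A \emph{successor} of $q$ under $\sigma=L_{U,b}$ is any state $q'=(\cH^L,E',\cH')$ such that $\pi(E')=E[\cA\setminus U]$ and
\[
\cH'=\{S\in\cH^R\mid S\subseteq U\}\ \cup\ \{\pi^{-1}(S)\mid S\in\cH^R,\ S\not\subseteq U\}\ \cup\ \{\{b\}\}.
\]
\end{defi}

The family $\cH'$ is a hierarchy, and it contains $\pi^{-1}(\{b\})=U\cup\{b\}$. If we draw $\cH^R$ as a rooted tree, $\cH'$ is obtained by detaching the subtrees that form $U$ and grafting them, together with a new leaf $b$, below the old leaf $b$.

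\subsection{Transfer of types}

\begin{lem}\label{L:glue}
Let $\kappa$ be the collapse of $B$ onto $b$, and let $G$ be a graph such that $G[B]$ is a tree. Then $G$ is a tree if and only if $\kappa(G)$ is a tree.
\end{lem}
\begin{proof}
If $G[B]$ is empty, then $\kappa(G)=G$. Otherwise, the tree $G[B]$ and the star $\kappa(G)[\{b\}]$ have the same left vertices. Contracting them to a point, in $G$ and in $\kappa(G)$ respectively, gives the same multigraph. Contracting a subtree changes neither connectedness nor the difference between the numbers of vertices and edges.
\end{proof}

\begin{lem}\label{L:formulas}
Let $X'$ be a shift and $X=\sigma\cdot X'$. For every $v\in\cA^*$,
\begin{align}
E_X(\sigma(v))[\cA\setminus U]&=\pi(E_{X'}(v)),\label{E:1}\\
\rho(E_X(\sigma(v)b))&=E_{X'}(v)[U\cup\{b\}].\label{E:2}
\end{align}
If $E_{X'}(\eps)=E'$ for a successor $q'$ of $q$, then $E_X(\eps)=E$.
\end{lem}
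\begin{proof}
The cuts of $\sigma(\bx)$ are the positions of the letters outside $U$. So for $y\notin U$, the word $x\sigma(v)y$ is in $\cL(X)$ exactly when $xvy'\in\cL(X')$ for some $y'$ with $\pi(y')=y$. This is~\eqref{E:1}.

For $u\in U$, we have $x\sigma(v)bu\in\cL(X)$ exactly when $xvu\in\cL(X')$. By~\eqref{E:1} applied to $vb$, we have $x\sigma(v)by\in\cL(X)$ for some $y\notin U$ exactly when $xvb\in\cL(X')$. This gives~\eqref{E:2}.

Finally, if $E_{X'}(\eps)=E'$, then $E_X(\eps)=\pi(E')\cup(\{b\}\times U)=E$.
\end{proof}

Both identities remain true when the left vertices are restricted to a set $C$.

\begin{lem}\label{L:local}
Let $q'$ be a successor of $q$ under $\sigma$, let $X'$ be a shift with $E_{X'}(\eps)=E'$, and let $X=\sigma\cdot X'$. Let $z\neq\eps$. If $E_{X'}(t)$ is $q'$-adapted for every word $t$ with $z\in\{\sigma(t),\sigma(t)b\}$, then $E_X(z)$ is $q$-adapted.
\end{lem}
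\begin{proof}
If $z\notin\cL(X)$, or if $z$ begins with a letter of $U$, then $E_X(z)\subseteq\{b\}\times\cA$ and we are done. Otherwise $z$ begins at a cut, so $z=\sigma(t)$ for some word $t$ (a final letter $b$ is read as $\sigma(b)$). Fix $C\in\cH^L$, and set $G=E_X(z)[C,\cA]$ and $G_t=E_{X'}(t)[C,\cA]$. We must show that $G[S]$ is a tree for each $S\in\cH^R$.

We first show that $G[S\setminus U]$ is a tree. We may assume $S\not\subseteq U$. Then $G[S\setminus U]=\pi(G_t[\pi^{-1}(S)])$ by~\eqref{E:1}, and $G_t[\pi^{-1}(S)]$ is a tree. If $b\notin S$, then $\pi$ does not modify this tree. If $b\in S$, Lemma~\ref{L:glue} applies because $G_t[U\cup\{b\}]$ is a tree.

If $z$ does not end with $b$, then $G$ has no right vertex in $U$ and the proof is complete. Assume that $z$ ends with $b$. Then $t=vb$, $z=\sigma(v)b$, and the right vertices of $G$ are in $N$. Set $G_v=E_{X'}(v)[C,\cA]$ and consider the three cases of Lemma~\ref{L:three}.
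\begin{itemize}
\item If $S\cap U=\emptyset$, then $G[S]=G[S\setminus U]$.
\item If $S\subseteq U$, then $G[S]=G_v[S]$ by~\eqref{E:2}, and $S\in\cH'$.
\item If $N\subseteq S$, then $G[S]=G$. The graphs $G[\cA\setminus U]$ and $\rho(G)=G_v[U\cup\{b\}]$ are trees, so $G$ is a tree by Lemma~\ref{L:glue}.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{P:transfer}
Let $\sigma$ be a move of a state $q$.
\begin{enumerate}
\item If $X'$ has type $q'$, where $q'$ is a successor of $q$ under $\sigma$, then $\sigma\cdot X'$ has type $q$.
\item If $X$ has type $q$, there is a unique shift $X'$ with $X=\sigma\cdot X'$. It has type $q'$ for a unique successor $q'$ of $q$ under $\sigma$. If $X$ is minimal, so is $X'$.
\end{enumerate}
\end{prop}
\begin{proof}
The first item follows from Lemmas~\ref{L:formulas} and~\ref{L:local}.

Let $X$ have type $q$. Each letter of $U$ is always preceded by $b$, so each element of $X$ has a unique decomposition into blocks $\sigma(a)$. Hence $X'=\{\bx\mid\sigma(\bx)\in X\}$ is the unique shift with image $X$. If $X$ is minimal, every shift contained in $X'$ also has image $X$, so $X'$ is minimal. The shift $X'$ is over $\cA$; in particular $b$ occurs in it because $N\setminus U\neq\emptyset$. By~\eqref{E:1}, $\pi(E_{X'}(\eps))=E[\cA\setminus U]$. It remains to prove that every $E_{X'}(v)$ is adapted to $(\cH^L,\cH')$.

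Fix $C\in\cH^L$. We claim that $E_X(z)[C,S\setminus U]$ is a tree for all $z\in\cA^*$ and $S\in\cH^R$. If $z=\eps$, it is obtained from $E[C,S]$ by deleting leaves. If $z$ ends with a letter other than $b$, it equals $E_X(z)[C,S]$. If $z$ ends with $b$, it equals $E_X(z)[C,S\cap D_0]$, and $S\cap D_0$ is empty or belongs to $\cH^R$. This proves the claim.

Now set $G=E_X(\sigma(v)b)[C,\cA]$ and $G'=E_{X'}(v)[C,\cA]$. Since $G$ and $G[\cA\setminus U]$ are trees, Lemma~\ref{L:glue} and~\eqref{E:2} show that $G'[U\cup\{b\}]$ is a tree. We check the three kinds of members of $\cH'$.
\begin{itemize}
\item If $S\in\cH^R$ and $S\subseteq U$, then $G'[S]=G[S]$ is a tree.
\item If $S\in\cH^R$ and $S\not\subseteq U$, then $\pi(G'[\pi^{-1}(S)])=E_X(\sigma(v))[C,S\setminus U]$ is a tree by the claim. So $G'[\pi^{-1}(S)]$ is a tree, directly if $b\notin S$ and by Lemma~\ref{L:glue} if $b\in S$.
\item The graph $G'[\{b\}]$ is a star or is empty.\qedhere
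\end{itemize}
\end{proof}

\section{A finite graph of moves}\label{S:graph}

\subsection{Construction of the graph}

We now choose the moves so that they compute return words. A \emph{target} of a state $q=(\cH^L,E,\cH^R)$ is a set $K\in\cH^R\setminus\{\cA\}$. A move $\sigma$ \emph{spares} $K$ if $\sigma=L_{U,b}$ with $U\cap K=\emptyset$, or if $\sigma=R_{U,b}$ with $b\notin K$. We set $K'=\pi^{-1}(K)$ in the first case and $K'=K$ in the second. Then $K'$ belongs to the right hierarchy of the successors, and
\begin{equation}\label{E:mark}
\text{a letter of $K$ can occur in $\sigma(a)$ only in first position, and one does so iff $a\in K'$.}
\end{equation}

\begin{lem}\label{L:exists}
If $q$ is the type of a minimal shift and $K$ is a target of $q$, then some move of $q$ spares $K$.
\end{lem}
\begin{proof}
The graph $T=E[K]$ is a non-empty proper subtree of $E$. Take a vertex at maximal distance from $T$, and let $s$ be its neighbor in the direction of $T$. All the neighbors of $s$ that are farther from $T$ than $s$ are leaves, and there is at least one.

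Suppose that $s$ is in $T$. The right vertices of $T$ have all their neighbors in $T$, so $s=b^L$ for some $b$. With the notation of Definition~\ref{D:move}, $N$ meets $K$, and $N\setminus K$ is a non-empty set of leaves. Hence $K\subsetneq D$. We take for $D_0$ the child of $D$ containing $K$. Then $U\subseteq N\setminus K$.

Suppose that $s$ is not in $T$. It has one neighbor closer to $T$, and its other neighbors are leaves. We take for $D_0$ the child of $D$ containing the letter of this neighbor, working in $\cH^R$ if $s=b^L$ and in $\cH^L$ if $s=b^R$. Again $U$ consists of leaves. As $s$ is not in $T$, we have $N\cap K=\emptyset$ if $s=b^L$, and $b\notin K$ if $s=b^R$.

It remains to see that $b\notin U$. Otherwise $b$ would always be preceded by $b$, or always be followed by $b$, and the shift would contain a constant sequence. This is impossible for a minimal shift over $\cA$.
\end{proof}

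Fix a total order on $\cS$ and a letter $a_0$. Let $\mu(q,K)$ be the least move of $q$ that spares $K$, when there is one.

\begin{defi}
The vertices of the graph $\cG$ are the pairs $(q,K)$, where $q=(\cH^L,E,\cH^R)$ is a state and $K\in\cH^R$. A vertex is \emph{final} if $K=\cA$. It is \emph{initial} if it is final and both hierarchies are trivial.

For each pair $(q,K)$ such that $\mu(q,K)$ is defined, and each successor $q'$ of $q$ under $\mu(q,K)$, there is
\begin{itemize}
\item an edge from $(q,K)$ to $(q',K')$, and
\item if $K$ is a child of $\cA$, an edge from $(q,\cA)$ to $(q',K')$.
\end{itemize}
These edges have label $\mu(q,K)$ and \emph{target} $K$. The subgraph $\cG_0$ is obtained by keeping, among the edges that leave a final vertex, those whose target contains $a_0$.
\end{defi}

A hierarchy is a rooted tree with fewer than $2d$ nodes, and $E$ is a tree on $2d$ vertices. So $\cG$ has $d^{O(d)}$ vertices. From now on, \emph{all paths start at an initial vertex}. A \emph{phase} is the part of a path between two consecutive visits to final vertices.

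\begin{ex}
Let $\cA=\{0,1,2,3\}$ and write $xy$ for the edge $(x,y)$. Start with trivial hierarchies, the tree $E=\{00,01,02,03,10,20,32\}$ and the target $\{0\}$. The only move that spares $\{0\}$ is $R_{32}$. It has one successor, in which $\{2,3\}$ is added to the left hierarchy and the tree is $\{00,01,02,03,10,20,30\}$. The next move is $L_{\{1,2,3\},0}$, and it ends the phase. The product of the two moves is
\[
0\mapsto0,\quad 1\mapsto01,\quad 2\mapsto02,\quad 3\mapsto032,
\]
a return morphism for $0$ used as an example in \citep{GL}. The trees that can be reached at the end of this phase are the spanning trees in which $2^L$ and $3^L$ have a common neighbor.
\end{ex}

\subsection{Paths and return words}

Fix a finite or infinite path of $\cG$, with vertices $(q_n,K_n)$, where $q_n=(\cH^L_n,E_n,\cH^R_n)$, and with labels $\sigma_n$. Write $\varphi_n=\sigma_{[0,n)}$. Iterating~\eqref{E:mark} gives the following.

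\begin{lem}\label{L:mark}
Let $m<n$ be such that no vertex of index strictly between $m$ and $n$ is final, and let $K$ be the target of the edge taken at time $m$. A letter of $K$ can occur in $\sigma_{[m,n)}(a)$ only in first position, and one does so if and only if $a\in K_n$.
\end{lem}

Let $Y_n$ be the shift of all $\by\in\cA^\Z$ with $(y_i,y_{i+1})\in E_n$ for all $i$, and let $\Omega_n\subseteq\cA^\N$ be the set of right halves of its elements. As $E_n$ is spanning, $E_{Y_n}(\eps)=E_n$. By Lemma~\ref{L:formulas}, $\sigma_n$ maps $Y_{n+1}$ into $Y_n$ and $\Omega_{n+1}$ into $\Omega_n$. The next lemma says that $\cH^R_n$ is the prefix tree of the images under $\varphi_n$.

\begin{lem}\label{L:trie}
For each $n$ there are words $\tau_n(a)$, $a\in\cA$, such that
\begin{enumerate}
\item[(a)] $\tau_n(a)$ is not a prefix of $\tau_n(a')$ when $a\neq a'$;
\item[(b)] $\varphi_n(\by)$ begins with $\tau_n(y_0)$ for every $\by\in\Omega_n$;
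\item[(c)] $\cH^R_n$ is the family of the non-empty sets $S_n(p)=\{a\mid\tau_n(a)\text{ begins with }p\}$, $p\in\cA^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\tau_0(a)=a$. If $\sigma_n=R_{U,b}$, then $\sigma_n$ preserves first letters and the right hierarchy does not change, so we take $\tau_{n+1}=\tau_n$.

Let $\sigma_n=L_{U,b}$, with the notation of Definition~\ref{D:move}. Let $r$ be the longest common prefix of the words $\tau_n(a)$, $a\in D$. By (a) and (c), the children of $D$ are the non-empty sets $S_n(rc)$, $c\in\cA$. Write $D_0=S_n(rc_0)$, and define
\[
\tau_{n+1}(b)=\varphi_n(b)rc_0,\qquad \tau_{n+1}(u)=\varphi_n(b)\tau_n(u)\quad(u\in U),
\]
and $\tau_{n+1}(a)=\tau_n(a)$ for the other letters.

Let $\by\in\Omega_{n+1}$. If $y_0\in U$, then $\sigma_n(\by)$ begins with $by_0$. If $y_0=b$, it begins with $b$ followed by a letter of $N\setminus U\subseteq D_0$. Otherwise it begins with $y_0$. This proves (b).

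Take two elements of $\Omega_n$ that begin with $bu$ and $be$, where $u\in U$ and $e\in N\setminus U$. Their images under $\varphi_n$ both begin with $\tau_n(b)$, and the longest common prefix of these images is $\varphi_n(b)r$. So $\tau_n(b)$ is a prefix of $\varphi_n(b)r$, and thus of $\tau_{n+1}(a)$ for all $a\in U\cup\{b\}$. Since each $\tau_n(u)$, $u\in U$, begins with $rc$ for some $c\neq c_0$, (a) follows.

We turn to (c). If $\tau_n(b)$ is not a proper prefix of $p$, then $S_{n+1}(p)=\pi^{-1}(S_n(p))$. By (a), such words $p$ produce all the members $S_n(p)$ of $\cH^R_n$. So the non-empty sets obtained in this way are the $\pi^{-1}(S)$ with $S\in\cH^R_n$ and $S\not\subseteq U$.

If $\tau_n(b)$ is a proper prefix of $p$, then $S_{n+1}(p)\subseteq U\cup\{b\}$. It is non-empty only in the following cases.
\begin{itemize}
\item The word $p$ is a prefix of $\varphi_n(b)r$. This gives $U\cup\{b\}$, which was already obtained.
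\item We have $p=\tau_{n+1}(b)$. This gives $\{b\}$.
\item We have $p=\varphi_n(b)p'$, where $p'$ begins with a word $rc$ such that $S_n(rc)$ is a child of $D$ contained in $U$. This gives $S_n(p')$. By Lemma~\ref{L:three}, we obtain in this way exactly the members of $\cH^R_n$ contained in $U$.
\end{itemize}
Altogether these sets form $\cH^R_{n+1}$.
\end{proof}

Let $0=n_0<n_1<\cdots$ be the times at which the path is at a final vertex. Let $p_i$ be the longest common prefix of the words $\tau_{n_i}(a)$, $a\in\cA$. In particular $p_0=\eps$. The children of $\cA$ in $\cH^R_{n_i}$ are the non-empty sets $S_{n_i}(p_ic)$, $c\in\cA$. We set $w_0=\eps$, and $w_{i+1}=p_ic$ if the edge taken at time $n_i$ has target $S_{n_i}(p_ic)$.

\begin{prop}\label{P:phases}
The word $w_i$ is a prefix of $p_i$, and $|w_i|\geq i$. For every $\by\in Y_{n_i}$, the occurrences of $w_i$ in $\varphi_{n_i}(\by)$ are exactly the cuts, and the same holds for $p_i$. For $i\geq1$, $\varphi_{n_i}$ is a return morphism for $w_i$.
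\end{prop}
\begin{proof}
We proceed by induction. The statement on the occurrences of $w_0$ is trivial. Assume it holds for $w_i$. By Lemma~\ref{L:trie}, $p_i$ is the longest common prefix of the sequences in $\varphi_{n_i}(\Omega_{n_i})$. So $w_i$ is a prefix of $p_i$, and $p_i$ occurs at every cut. Hence the occurrences of $p_i$ are also exactly the cuts.

It follows that $w_{i+1}=p_ic$ occurs in $\varphi_{n_i}(\by)$ exactly at the beginning of the blocks $\varphi_{n_i}(y_j)$ with $y_j\in K$, where $K=S_{n_i}(p_ic)$. Suppose that $\by=\sigma_{[n_i,n_{i+1})}(\by')$ with $\by'\in Y_{n_{i+1}}$. Since $K_{n_{i+1}}=\cA$, Lemma~\ref{L:mark} shows that the letters of $K$ sit exactly at the cuts of this image. This proves the statement for $w_{i+1}$. Moreover $|w_{i+1}|>|w_i|$.

Finally, $\varphi_{n_i}$ is a product of injective morphisms, and every letter occurs in $Y_{n_i}$. So $\varphi_{n_i}$ is a return morphism for $w_i$ when $i\geq1$.
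\end{proof}

\section{$S$-adic characterization of minimal dendric shifts}\label{S:char}

\subsection{Characterization by a single graph}

\begin{prop}\label{P:sound}
If an infinite path of $\cG$ has a primitive label $\bsigma$, then $X_\bsigma^{(n)}$ has type $q_n$ for all $n$.
\end{prop}
\begin{proof}
Write $X_n=X_\bsigma^{(n)}$. The path visits final vertices infinitely often. Otherwise there is $m$ such that $K_n\neq\cA$ for all $n\geq m$. By Lemma~\ref{L:mark}, for each $n>m$ some word $\sigma_{[m,n)}(a)$ then contains no letter of $K_m$, which contradicts primitivity.

We next show that $E_{X_m}(\eps)=E_m$ for every $m$. Choose $n=n_i>m$ such that $w_i$ is at least as long as all the words $\tau_m(a)$, and let $\psi=\sigma_{[m,n)}$. For $\by\in\Omega_n$, the sequence $\varphi_m(\psi(\by))$ begins with $w_i$. By Lemma~\ref{L:trie}, the first letter of $\psi(\by)$ is therefore the unique letter $\ell$ such that $\tau_m(\ell)$ is a prefix of $w_i$. So every $\psi(a)$ begins with $\ell$. Consequently, for every shift $Y$ over $\cA$, the factors of length $2$ of $\psi\cdot Y$ are those of the words $\psi(a)\ell$, and they do not depend on $Y$. The choice $Y=X_n$ gives $E_{X_m}(\eps)$. The choice $Y=Y_n$ gives $E_m$, by Lemma~\ref{L:formulas}.

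Suppose now that some $E_{X_m}(z)$ is not $q_m$-adapted. Choose $m$ and $z$ with $|z|$ minimal. Then $z\neq\eps$. By Lemma~\ref{L:local} or its mirror version, there is a word $t$ such that $E_{X_{m+1}}(t)$ is not $q_{m+1}$-adapted and $z$ is one of $\sigma_m(t)$, $\sigma_m(t)b$, $b\sigma_m(t)$. By minimality $|t|\geq|z|$, which forces $t=z=\sigma_m(z)$. Repeating the argument gives $\sigma_{[m,n)}(z)=z$ for all $n>m$. This contradicts primitivity.
\end{proof}

Conversely, let $X$ be a minimal dendric shift over $\cA$. We say that $X$ \emph{follows} a path if there are shifts $X_n$ of type $q_n$ with $X_0=X$ and $X_n=\sigma_n\cdot X_{n+1}$.

The initial vertex of such a path is determined by $E_X(\eps)$. By Proposition~\ref{P:transfer}, the shifts $X_n$ are unique and minimal. By Lemma~\ref{L:exists} and Proposition~\ref{P:transfer}, a finite path followed by $X$ can be extended by one edge into a path followed by $X$. At a non-final vertex there is exactly one such extension. At a final vertex there is exactly one for each child of $\cA$ chosen as target.

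\begin{prop}\label{P:complete}
An infinite path followed by a minimal dendric shift $X$ visits final vertices infinitely often. Its label $\bsigma$ is primitive, and $X_\bsigma=X$.
\end{prop}
\begin{proof}
Let $K$ be the target of the edge taken at a time $m$. As long as no final vertex is reached, the words $\sigma_{[m,n)}(a)$ are factors of $X_m$ in which only the first letter may belong to $K$. Since $X_m$ is minimal, their lengths are bounded. But $\sum_a|\sigma_{[m,n)}(a)|$ is strictly increasing in $n$. So a final vertex is reached.

Each $\varphi_n(a)$ is a factor of $\varphi_{n+1}(a)$. If its length does not tend to infinity, it is therefore eventually equal to a fixed word $r$. By Proposition~\ref{P:phases}, $w_i$ is then a prefix of $rw_i$, hence of $rrr\cdots$, for all large $i$. As $w_i\in\cL(X)$ and $|w_i|\geq i$, the minimal shift $X$ would be a periodic orbit, which is impossible.

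Thus $|\varphi_n(a)|\to\infty$ for every $a$, and so $|\sigma_{[m,n)}(a)|\to\infty$ for every $m$ and $a$. These words are factors of the minimal shift $X_m$, so they eventually contain any given factor of $X_m$. Hence $\bsigma$ is primitive and $X_\bsigma=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A minimal dendric shift $X$ over $\cA$ follows exactly one infinite path of $\cG_0$. By Proposition~\ref{P:complete}, its label is a primitive representation of $X$.

Conversely, let $\bsigma$ be the primitive label of an infinite path of $\cG_0$. By Proposition~\ref{P:sound}, all the minimal shifts $X_\bsigma^{(n)}$ are dendric, and $X_\bsigma$ follows this path. The latter fact gives uniqueness.
\end{proof}

\subsection{A regular language for dendric return morphisms}

\begin{proof}[Proof of Theorem~\ref{T:regular}]
Consider the labels of the non-empty finite paths of $\cG$ that end at a final vertex. Write each morphism of $\cS$ as a product of elementary morphisms in a fixed way. The resulting words form a regular language $\mathcal{R}$.

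Take such a path, of length $n$. By Proposition~\ref{P:phases}, $\varphi_n$ is a return morphism. By Lemma~\ref{L:realize}, there is a shift $Y$ of type $q_n$. Applying Proposition~\ref{P:transfer} $n$ times, we see that $\varphi_n\cdot Y$ is dendric. So $\varphi_n$ is dendric by Proposition~\ref{P:GL}. The same holds for $\varphi_n\lambda$ for every permutation $\lambda$, as it has the same set of images of letters.

Conversely, let $\sigma$ be a dendric return morphism for a word $w$. Let $Z$ be an Arnoux--Rauzy shift over $\cA$. By Proposition~\ref{P:GL}, $X=\sigma\cdot Z$ is a minimal dendric shift over $\cA$. Its set of return words to $w$ is $\sigma(\cA)$.

We build a path followed by $X$, one phase at a time, so that each $w_i$ is a prefix of $w$. This is true for $w_0=\eps$. Assume that it is true for $w_i$. By Proposition~\ref{P:phases}, $w_i$ and $p_i$ have the same occurrences in the elements of $X$. Since $w\in\cL(X)$, one of the words $w$ and $p_i$ is a prefix of the other. Suppose that $p_ic$ is a prefix of $w$ for some letter $c$. Then $p_ic$ occurs at a cut, so $S_{n_i}(p_ic)$ is non-empty. We choose it as the next target. The phase ends by Proposition~\ref{P:complete}, and $w_{i+1}=p_ic$.

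As $|w_i|\geq i$, we reach an index $i$ such that $w$ is a prefix of $p_i$. We have $i\geq1$ because $p_0=\eps$. Since $w_i$ is a prefix of $w$, the occurrences of $w$ in $\varphi_{n_i}(\by)$, $\by\in X_{n_i}$, are exactly the cuts. Hence $\varphi_{n_i}(\cA)$ is also the set of return words to $w$ in $X$. Both morphisms are injective, so $\sigma=\varphi_{n_i}\lambda$ for a permutation $\lambda$.
\end{proof}

\subsection{Eventually dendric shifts and decidability}

A shift is \emph{eventually dendric} if the extension graphs of its long enough factors are trees. By \citep[Sections~3 and~7.4]{GL}, a minimal shift is eventually dendric exactly when it is the image of a minimal dendric shift under a return morphism, possibly between different alphabets. Theorem~\ref{T:main} thus gives the following.

\begin{cor}
A non-periodic minimal shift is eventually dendric if and only if it is the image under a return morphism of a shift $X_\bsigma$, where $\bsigma$ is the primitive label of an infinite path in the graph $\cG_0$ of some alphabet.
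\end{cor}

\citet{BH} and \citet{BKV} showed how to decide automaton-theoretic questions for families of words described by finitely many substitutions, such as Sturmian words. Their method now applies to dendric shifts on any alphabet.

\begin{cor}
Given $\cA$ and a regular language $F\subseteq\cA^*$, it is decidable whether some minimal dendric shift $X$ over $\cA$ satisfies $\cL(X)\subseteq F$. If one does, then one with an eventually periodic representation does. In particular, it is decidable whether a sofic shift contains a minimal dendric shift over $\cA$.
\end{cor}
\begin{proof}
The set $F^\circ$ of words having all their factors in $F$ is regular. Let $h$ be a morphism from $\cA^*$ to a finite monoid that recognizes it. For primitive $\bsigma$, we have $\cL(X_\bsigma)\subseteq F$ exactly when $\varphi_n(a)\in F^\circ$ for all $n$ and $a$. This condition depends only on the morphisms $h\varphi_n$. They range over a finite set and satisfy $h\varphi_{n+1}=(h\varphi_n)\sigma_n$, so a finite automaton can check the condition.

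Take the product of this automaton with $\cG_0$ and with the automaton for primitivity. By Theorem~\ref{T:main}, the resulting B\"uchi automaton accepts some sequence exactly when a suitable $X$ exists. This is decidable, and a non-empty $\omega$-regular set contains an eventually periodic sequence.
\end{proof}

\section{Arbitrary elementary representations}\label{S:all}

The obstruction behind Theorem~\ref{T:nonregular} is that commuting elementary morphisms can be grouped so that dendricity depends on a comparison of two exponents.

\begin{proof}[Proof of Theorem~\ref{T:nonregular}]
Let $a,b,c$ be distinct letters. Let $Z$ be an Arnoux--Rauzy shift with $E_Z(\eps)=(\{c\}\times\cA)\cup(\cA\times\{c\})$, and let $Y=L_{ca}\cdot Z$. Then
\[
E_Y(\eps)=\bigl(\{c\}\times(\cA\setminus\{c\})\bigr)\cup(\cA\times\{a\})\cup\{(a,c)\}
\]
is a spanning tree. With trivial hierarchies, it forms a state of which $L_{ca}$ is a move. By Lemma~\ref{L:realize}, $Z$ has the type of a successor. So $Y$ is minimal dendric by Proposition~\ref{P:transfer}. By Theorem~\ref{T:main}, it has a primitive representation $\btheta$ made of elementary morphisms.

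Set $\beta=L_{\cA\setminus\{b,c\},b}$ and $\gamma=L_{cb}$. These morphisms commute, and their product is $\alpha=L_{\cA\setminus\{b\},b}$.

The morphism $\alpha$ is a move of the state with trivial hierarchies and tree $(\{b\}\times\cA)\cup(\cA\times\{b\})$. Every state with trivial hierarchies is a successor under this move. So $\alpha$ preserves dendricity, and $\beta^m\gamma^m\cdot Y=\alpha^m\cdot Y$ is dendric for all $m$.

Now let $n<m$. Since $aa,ac,ca,cb\in\cL(Y)$, the shift $\gamma^{m-n}\cdot Y$ has the factors $aa,ab,ca,cb$. If $xy$ is a factor of a shift, then $xb^ny$ is a factor of its image under $\alpha^n$. So in $\beta^n\gamma^m\cdot Y=\alpha^n\gamma^{m-n}\cdot Y$, the extension graph of $b^n$ contains the cycle $\{a,c\}\times\{a,b\}$. This shift is not dendric.

Write $\beta$ as a fixed word in the elementary morphisms. The sequence $\beta^n\gamma^m\btheta$ is primitive and represents $\beta^n\gamma^m\cdot Y$. Suppose that a B\"uchi automaton accepts the set in the statement. There are $n<m$ such that $\beta^n$ and $\beta^m$ lead from the initial states to the same set of states. The automaton accepts $\beta^m\gamma^m\btheta$, so it also accepts $\beta^n\gamma^m\btheta$, a contradiction.
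\end{proof}

\section{Future work}

We made no attempt to minimize $\cG_0$, and some of its vertices lie on no primitive path. It would be interesting to describe the strongly connected components that carry primitive paths, as has been done for Rauzy classes.

The dendricity of the intermediate shifts in Theorem~\ref{T:main} concerns the labels in $\cS$. When a label is written as a product of elementary morphisms in an arbitrary order, we make no claim about the shifts that appear between two of its factors. Is there a comparably simple graph, labeled by single elementary morphisms, along which all the shifts are dendric?

\end{document}
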